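# Induced subgraphs of unigraphs: a short, computer-free proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unigraph is a graph determined up to isomorphism by its degree sequence. Barrus, Trenk and Whitman characterized the induced subgraphs of unigraphs by their structure, by twenty forbidden degree sequences, and by forbidden induced subgraphs. Their proof uses Tyshkevich's classification of unigraphs, a long induction and a two-day computation. We prove the three characterizations together without any of these. We also correct the list of forbidden induced subgraphs, whose arXiv version omits twelve six-vertex graphs.

## 1. The theorem

Graphs are finite and simple, and "contains" refers to induced subgraphs. The *trace* of a vertex on a set $Q$ is its set of neighbours in $Q$. Small sets and degree sequences are written as strings.

### Pieces

A *bigraph* is a bipartite graph whose sides are called *rows* and *columns*. Its *transpose* exchanges the sides. Its *complement* exchanges edges and non-edges between the sides. We describe a bigraph by listing the neighbourhoods of its rows, as in $[12,12,3]$. Its *margins* are $\alpha\vert\beta$, where $\alpha$ lists the row degrees and $\beta$ the column degrees. We abbreviate $\alpha\vert\alpha$ to $\alpha^2$.

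Direct each edge from its row to its column, and each non-edge from its column to its row. A vertex set is *closed* if no arc leaves it. The bigraph is *strong* if it has no nonempty proper closed set.

For a bigraph $B$ and a graph $H$, form $B\circ H$ from their disjoint union by making the columns a clique and joining them to all of $H$. When $H$ is empty, this is the *split graph of $B$*.

A *layer* of a graph consists of a clique $K$ and a disjoint stable set $S$, not both empty, such that every other vertex is adjacent to all of $K$ and none of $S$. For a minimal layer, the bigraph with rows $S$ and columns $K$ is strong, because a nonempty closed subset is again a layer. Removing minimal layers repeatedly gives
$$G=B_1\circ(B_2\circ\cdots(B_k\circ H)),$$
where each $B_i$ is strong and $H$, possibly empty, has no layer. We call these the *pieces* of $G$. This is Tyshkevich's canonical decomposition [8]; we do not need its uniqueness.

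Define two types.

| | Graph | Bigraph |
|---|---|---|
| Type I | At most one vertex has degree greater than 1. | At most one row has degree greater than 1. |
| Type II | Some vertex has exactly one non-neighbour, and all other vertices have degree at most 2. | Some column misses exactly one row, and all rows have degree at most 2. |

A graph is *basic* if it is $C_5$, or if it or its complement has type I or II. A bigraph is *basic* if it has type I or II up to transposition and complementation.

### Obstructions

Let $\mathcal L$ consist of the six sequences
$$22211,\quad 33222,\quad 221111,\quad 444433,\quad 5533321,\quad 5433311$$
and the fourteen degree sequences of split graphs whose margins are, up to transposition,
$$\begin{gathered}322\vert22111,\quad 332\vert22211,\quad 2221^2,\quad 2222^2,\quad 3222^2,\\ 3211^2,\quad 3221^2,\quad 3321^2,\quad 3221\vert3311,\quad 2211^2,\quad 3322^2.\end{gathered}\tag{M}$$

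A *hammer* is a triangle $abf$ with two further vertices $c,d$ and edges $fc,cd$. Let $N_0=C_4+K_2$. Obtain $N_1,\dots,N_5$ from the hammer by adding one vertex with neighbourhood $c$, $cf$, $af$, $abd$, $acdf$, respectively. Put
$$E_1=[12,12,134,5],\qquad E_2=[123,234,14,2,3],$$
$$E_3=[12,1,34,5,5],\qquad E_4=[12,34,5,5,6,6].$$
The *obstructions* are:

- all realizations of the sequences in $\mathcal L$;
- the graphs $N_i$ and their complements;
- the split graphs of the $E_i$ and of their transposes, and the complements of these graphs.

This family is closed under complementation. The bigraphs underlying its split members are called *forbidden*. They are closed under transposition and complementation.

**Theorem.** *The following are equivalent for a graph $G$.*

- **(a)** *$G$ is an induced subgraph of a unigraph.*
- **(b)** *No graph with the degree sequence of $G$ contains a realization of a sequence in $\mathcal L$.*
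- **(c)** *$G$ contains no obstruction.*
- **(d)** *Every piece of $G$ is basic.*

*Moreover, no obstruction properly contains another.*

In Rao's order [7], $\pi\preceq\rho$ means that some realization of $\rho$ contains a realization of $\pi$. The theorem therefore identifies $\mathcal L$ as the set of Rao-minimal forbidden sequences, and the obstructions as the minimal forbidden induced subgraphs.

### Previous work and what is new

The equivalence of (a), (b) and (d), and the list $\mathcal L$, are due to Barrus, Trenk and Whitman [2, Theorems 3.2, 4.6, 4.10, 6.6 and 6.8]. Theirs is the only earlier proof I know. It starts from Tyshkevich's classification of indecomposable unigraphs [8], itself about twenty pages of case analysis (see [4]). It obtains $\mathcal L$ by induction on Kleitman–Wang reductions, with ten non-split and fourteen split cases. It then finds forbidden induced subgraphs by a computer search reaching fourteen vertices.

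The proof below imports one result, the theorem of Földes and Hammer [5]: *a graph is split if and only if it contains none of $2K_2$, $C_4$, $C_5$.* A counting identity (Lemma 4) replaces the classification of unigraphs. Examining how vertices attach to a few small subgraphs replaces both the induction and the computation.

Condition (c) corrects [2, Theorem 7.2]. That statement lists only the realizations of $\mathcal L$ and five complementary pairs of split graphs. But $C_4+K_2$ contains none of these, and it violates (b) because it has the degree sequence of $P_6$. The six graphs $N_i$ and their complements must be added. Our exceptional split graphs also form five complementary pairs.

These comparisons concern the text of the 2023 arXiv version. I have not been able to check its drawings, or whether later treatments such as [9] repair the omission.

## 2. Basic pieces extend to unigraphs: (d) implies (a)

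This section streamlines constructions from [2, 8]. Call a bigraph *unique* if its margins determine it up to an isomorphism preserving the sides.

**Lemma 1.** *A graph with the same vertex degrees as $B\circ H$ has the form $B'\circ H'$, where $B'$ and $H'$ have the same vertex degrees as $B$ and $H$. In particular, if $B$ is unique and $H$ is a unigraph, then $B\circ H$ is a unigraph.*

*Proof.* Let $K$ be the columns, $S$ the rows and $W=V(H)$. In any graph on these vertices,
$$\sum_{v\in K}\deg v-\sum_{v\in S}\deg v=2e(K)+e(K,W)-2e(S)-e(S,W),$$
where $e$ counts edges. The right side is largest exactly when $(K,S)$ is a layer. ∎

**Lemma 2.** *Every basic graph is contained in a unigraph, and every basic bigraph is contained in a unique bigraph.*

*Proof.* By symmetry we need only treat $C_5$ and the two types. The cycle $C_5$ is a unigraph. So is a graph of type I, since it is a disjoint union of a star, a matching and isolated vertices.

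Let a graph have type II, with special vertex $f$. For each $w\ne f$, add $2-\deg w$ new vertices adjacent to $w$ and $f$. In any realization of the resulting degrees, deleting $f$ leaves $P_3$ plus a matching, and $f$ misses only the centre of the $P_3$. So the result is a unigraph.

For a bigraph of type I, add rows of degree one until all columns have equal degree. The result is unique: the neighbourhood of the exceptional row, if there is one, is determined up to permuting columns, and it determines how many rows of degree one meet each column.

Let a bigraph have type II, with special column $f$. Add columns of degree one until every row has degree two. Then add rows of the form $\{f,c\}$ until all columns other than $f$ have equal degree. In any realization, deleting $f$ leaves a unique bigraph of the kind just considered, and $f$ is adjacent exactly to its rows of degree one. ∎

Enlarging each piece by Lemma 2 and composing by Lemma 1 shows that (d) implies (a).

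## 3. Counting in a unigraph: (a) implies (b)

Throughout this section $U$ is a unigraph, and $\deg$ denotes degree in $U$. To *rewire* is to change edges while preserving every degree. The result is isomorphic to $U$, so it is again a unigraph.

A *switch* $(r,s;i,j)$ consists of four distinct vertices with edges $ri,sj$ and non-edges $rj,si$. Performing it exchanges these edges and non-edges. Barrus [1] studied switches using triangle counts and degrees of neighbours, and the next lemma is implicit there.

**Lemma 3.** *For every switch $(r,s;i,j)$ of $U$, either $\deg r=\deg s$ or $\deg i=\deg j$.*

*Proof.* The switch changes the invariant $\sum_{xy\in E(U)}\deg x\,\deg y$ by $-(\deg r-\deg s)(\deg i-\deg j)$. ∎

A four-element set $Q$ has three *pairings*, or partitions into two pairs. A vertex outside $Q$ *halves* $Q$ if its trace has size two; it then *determines* a pairing. Two vertices *share* $Q$ if they halve it with complementary traces.

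**Lemma 4 (balance).** *Suppose $u,v$ share $Q$. Then:*

1. *the three pairings contain equally many edges;*
2. *the three pairings are determined by equally many vertices outside $Q\cup\{u,v\}$.*

*Proof.* Let $M$ be the adjacency matrix of $U$ with all entries between $\{u,v\}$ and $Q$ replaced by $1/2$. Let $z=\mathbf e_u-\mathbf e_v$. Given a pairing, let $x$ be the vector equal to $1/2$ on one pair, $-1/2$ on the other, and $0$ elsewhere. Put $E=zx^T+xz^T$.

Both $M+E$ and $M-E$ are adjacency matrices of rewirings of $U$. Since $E^2=zz^T+2xx^T$ and $z^TMx=0$, we have
$$\tfrac12\operatorname{tr}\big((M+E)^3+(M-E)^3\big)=c_3+6\,x^TMx,$$
$$\tfrac12\operatorname{tr}\big((M+E)^4+(M-E)^4\big)=c_4+8\|Mx\|^2+4(z^TMz)(x^TMx),$$
where $c_3,c_4$ do not depend on the pairing. Neither do the left sides, as $U$ is a unigraph. Hence neither do $x^TMx$ and $\|Mx\|^2$.

Now $x^TMx$ is the number of edges in the pairing minus $e(Q)/2$. This proves (1). It follows that $U[Q]$ is edgeless, complete, a claw, or a triangle plus a vertex. In each case the coordinates in $Q$ contribute a constant to $\|Mx\|^2$.

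The coordinates $u,v$ contribute zero. Any other vertex contributes a constant unless it halves $Q$. If it halves $Q$, it contributes 1 for its own pairing and 0 for the other two. This proves (2). ∎

Let $D(u,v)$ be the set of vertices other than $u,v$ that *distinguish* them, meaning that they are adjacent to exactly one of the two. Balance gives three rules.

**Rule A.** *Let $u,v$ share $Q$, and let $r\notin\{u,v\}$ halve $Q$. If $(r,s;i,j)$ is a switch with $s\notin Q\cup\{u,v\}$ and with $i$ or $j$ in $Q$, then $r,s$ have the same trace on $Q\setminus\{i,j\}$.*

*Proof.* Outside $Q$, the switch changes only the traces of $r$ and $s$. The three counts in Lemma 4(2) are equal both before and after it, and their total changes by at most two. So they do not change. Since $r$ stops determining its pairing, $s$ must determine that pairing afterwards. The new trace of $s$ is thus equal or complementary to the old trace of $r$. They agree on $Q\cap\{i,j\}$, so they are equal. ∎

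**Rule B.** *Let $u,v$ share $Q$, and let $r\notin\{u,v\}$ halve $Q$. Then each $y\notin Q\cup\{u,v,r\}$ is adjacent to all or none of $u,v,r$.*

*Proof.* Otherwise $y$ distinguishes $r$ from $u$, say. Redistribute $Q$ between $u$ and $v$ so that $u$ has the same trace as $r$. Now $u$ and $r$ play symmetric roles. By Lemma 4 both other pairings are determined by some vertex, so one is determined by a vertex $s\ne y$. We may assume that $y$ distinguishes $s$ from $r$.

Each of $r,s$ has a neighbour in $Q$ that the other lacks. One of these two neighbours forms a switch with $r,s,y$, and the other contradicts Rule A. ∎

**Rule C.** *Let $\deg u=\deg v$, and let $Q\subseteq D(u,v)$ have four elements. Then $Q$ spans 0, 3 or 6 edges. If $|D(u,v)|>4$, no vertex other than $u,v$ halves $Q$.*

*Proof.* Each of $u,v$ is adjacent to half of $D(u,v)$. Redistribute this set so that they share $Q$, and apply Lemma 4(1). If $|D(u,v)|>4$, it has at least two vertices outside $Q$. One of them differs from the supposed halving vertex and contradicts Rule B. ∎

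**Proposition 5.** *No unigraph contains a realization of a sequence in $\mathcal L$.*

*Proof.* By rewiring we may choose the realization. The complement of a unigraph is a unigraph, so one sequence from each complementary pair suffices.

**Sequence $22211$.** Take a triangle $xyz$ and an edge $ab$. By Lemma 3 and symmetry, $\deg x=\deg a$. So $a$ has a neighbour $w$ outside these five vertices with $w\not\sim x$. Then $x,a$ share $\{y,z,b,w\}$, and Lemma 4(1) gives $w\sim y,z$ and $w\not\sim b$. Rewire the five vertices into the path $byxza$. Now $y,w$ share $\{b,x,z,a\}$, which spans two edges, contrary to Lemma 4(1).

**Sequence $221111$.** Take a path $auvb$ and an edge $cd$. By Lemma 3 and symmetry, $\deg u=\deg c$. So $c$ has an outside neighbour $w\not\sim u$. By Rule C, $w$ is adjacent to all or none of $a,v,d$. Exchanging $a$ and $b$ by rewiring gives the same for $b,v,d$. If $w$ is adjacent to all, then $\{a,u,v,b,w\}$ induces $33222$. If it is adjacent to none, the seven vertices can be rewired into $K_3+2K_2$. The previous case excludes both.

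**Sequence $5533321$.** Take edges $ab,cz,fg$, and join both $f$ and $g$ to $a,b,c$ and a seventh vertex $d$. The switch $(a,z;f,c)$ gives $\deg a=\deg z$ or $\deg f=\deg c$. But $\{b,c,f,g\}\subseteq D(a,z)$ spans five edges, and $\{a,b,d,z\}\subseteq D(f,c)$ spans one. Either equality contradicts Rule C.

For the split sequences we use only that each side is a clique or a stable set, so the arguments also cover transposes.

**Margins $322\vert22111$.** The bigraph $[12,34,125]$ violates Rule B.

**Margins $2221^2$ and $2222^2$.** In $[12,34,12,3]$ or $[12,34,12,34]$, switch the last two rows on columns $2,3$. These rows differ on column 1, contrary to Rule A.

**Margins $2211^2$.** Take rows $u=12$, $r=12$, $v=3$, $s=4$. By Lemma 3 and transposition, assume $\deg u=\deg v$. Then $v$ has an outside neighbour $y\not\sim u$, so $u,v$ share $\{1,2,3,y\}$. The row $r$ halves this set either before or after the switch $(r,s;1,4)$. Since $r,s$ differ on column 2, this switch or its inverse violates Rule A.

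**Margins $3211^2$, $3221^2$ and $3221\vert3311$.** Take $[123,4,12,t]$ with $t=1,13,12$, respectively. The first two rows have different degrees in $U$. Otherwise at least six vertices would distinguish them, and the third row would violate Rule C. By Lemma 3, all four columns therefore have equal degree.

If $t=1$ or $13$, the columns $1,4,2$ form the transpose of $[123,4,12]$. The same argument gives them unequal degrees, a contradiction.

If $t=12$, transpose to get four vertices of equal degree with traces $p=123$, $p'=123$, $q=1$, $v=4$. Choose an outside neighbour $y$ of $v$ with $y\not\sim p$, and put $Q=\{1,2,4,y\}$. Rule C for $p,v$ forces $p'\sim y$ and $q\not\sim y$. After the switch $(q,v;1,4)$ we have $Q\cup\{3\}\subseteq D(p',q)$, while $p$ halves $Q$. This contradicts Rule C. ∎

An induced subgraph of a unigraph can be rewired into any realization of its own degree sequence. So Proposition 5 shows that (a) implies (b).

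## 4. The non-split piece

**Proposition 6.** *A nonempty graph $H$ that has no layer and contains no obstruction is basic.*

*Proof.* Since $H$ has no layer, it is not split.

**No $2K_2$ or $C_4$.** This case is standard [3]. By Földes–Hammer, $H$ contains $C_5$. An outside vertex with between one and four neighbours on it would create $2K_2$ or $C_4$. For the same reason, the vertices with five neighbours form a clique and those with none form a stable set. As $H$ has no layer, $H=C_5$.

In the remaining cases we use two facts about an induced $2K_2$. No outside vertex has exactly two neighbours on it, because of $22211$. The vertices adjacent to all of it form a clique, because of $\overline{N_0}$.

**No hammer in $H$ or its complement.** We may assume that $H$ contains $2K_2$. No vertex has exactly three neighbours on any $2K_2$, since that would give a hammer. Let $J$ be a maximal disconnected induced subgraph without isolated vertices.

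By maximality, an outside vertex with a neighbour in $J$ has one in every component. Considering pairs of edges from different components shows that it is adjacent to all of $J$. Such vertices form a clique. The other outside vertices form a stable set, again by maximality. Thus $H=J$.

Since $K_3+K_2$, $P_4+K_2$ and $C_4+K_2$ are obstructions, every component is a star. Since $2P_3$ is an obstruction, $H$ has type I.

**A hammer.** By complementation, assume that $H$ contains a hammer, labelled as in Section 1. Up to exchanging $a$ and $b$, the table lists every possibility for another vertex $w$. An entry $-x$ means that deleting $x$ from the six vertices leaves $22211$ or $33222$.

| Trace on $abcd$ | $\emptyset$ | $a$ | $c$ | $d$ | $abc$ | $abd$ | $acd$ | $abcd$ |
|---|---|---|---|---|---|---|---|---|
| $w\not\sim f$ | allowed | $-b$ | $N_1$ | $-c$ | allowed | $N_4$ | $-d$ | $-b$ |
| $w\sim f$ | allowed | $N_3$ | $N_2$ | allowed | allowed | $-b$ | $N_5$ | allowed |

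So the other vertices fall into five classes, according to their traces on the hammer:
$$S:\ \emptyset,\qquad P:\ f,\qquad C:\ df,\qquad F:\ abc\text{ or }abcf,\qquad K:\ abcdf.$$
A vertex of $C$ can replace $c$ in the hammer, and a vertex of $F$ can replace $f$. The table also shows:

> (†) For any hammer in $H$ or its complement, every other vertex is adjacent to all or none of the hammer's three vertices of degree two.

*Step 1: if $F\ne\emptyset$, then $C=P=\emptyset$.* Let $w\in F$. If $v\in C$, then $\{c,v,a,d,f\}$ is a hammer in the complement. Its vertices of degree two are $c,v,d$, so $w$ violates (†).

Now let $p\in P$. If $w\sim f$, the hammer together with $w,p$ has sequence $5533321$ or $5433311$. If $w\not\sim f$, then $\{f,w,d,a,c\}$ is a hammer in the complement. Its vertices of degree two are $f,w,a$, so $p$ violates (†).

*Step 2: $K=S=\emptyset$.* The set $K$ is a clique, and $S$ is stable because $K_3+K_2$ is excluded. It suffices to show that each $w\in P\cup C\cup F$ is adjacent to all of $K$ and none of $S$, since $H$ has no layer.

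- For $w\in P$, a non-neighbour in $K$ gives $5533321$, and a neighbour $z\in S$ gives the induced path $zwfcd$.
- For $w\in C$, apply (†) to the hammer with $w$ in place of $c$.
- For $w\in F$, use the hammer with $w$ in place of $f$. The table makes $w$ adjacent to all of $K$. A neighbour in $S$ would have class $P$ for this hammer while $f$ has class $F$, contrary to Step 1.

*Step 3.* Suppose $F=\emptyset$. Then $f$ misses only $d$. By (†), a vertex of $C$ has no neighbour in $P\cup C\cup\{c\}$. Hence $|C|\le1$, since $K_{2,3}$ is an obstruction. Two adjacent vertices of $P$ can replace $a,b$ in the hammer, so by (†) they have no further neighbour in $P$. Thus $H$ has type II.

Suppose $F\ne\emptyset$, and pass to the complement. There $d$ misses only $c$, and $a,b,c$ have degree two. No vertex of $F\cup\{f\}$ has two neighbours in that set, since with the path $acb$ we would get $2P_3$ or $K_3+P_3$. So the complement has type II. ∎

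## 5. The strong pieces

Let $Y=[123,14,2]$. This is a six-vertex path with a leaf attached to one of its two middle vertices. Both $Y$ and $P_7=[12,23,34]$ are self-complementary bigraphs. The next lemma is due to Fouquet, Giakoumakis and Vanherpe [6]; we include a proof.

**Lemma 7.** *Let $B$ be a strong bigraph with at least two vertices. If neither $B$ nor its transpose contains $P_7$ or $Y$, then $B$ or its complement is disconnected.*

*Proof.* Call a bigraph *broken* if it or its complement is disconnected without isolated vertices. A shortest directed cycle of $B$ has length four and induces the broken bigraph $2K_2$. Let $J$ be a largest broken induced subgraph. By complementation, assume that $J$ itself is disconnected without isolated vertices. Suppose $J\ne B$.

First suppose that each outside vertex only receives arcs from $J$ or only sends arcs to $J$. As $B$ is strong, some arc goes from a vertex of the first kind to one of the second. Its ends form a new two-vertex component alongside $J$, either in $B$ or in its complement. This gives a larger broken bigraph.

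So some outside vertex $v$, say a row, has both a neighbour and a non-neighbour among the columns of $J$. By maximality it has a neighbour in every component. Some component $C$ therefore contains a path $c\,r\,c'$, where $r$ is a row, $c\sim v$ and $c'\not\sim v$.

For any such path, and any path $v\,d\,s$ into another component, $s\,d\,v\,c\,r\,c'$ is an induced path. No further vertex has exactly one of $s,v,c,c'$ as its trace on this path, since that would give $P_7$ or $Y$, up to transposition. This has two consequences.

- Every column of $J-C$ is adjacent to both or neither of $s,v$. Varying $s$ shows that $J-C$ is complete bipartite and that all its columns are adjacent to $v$.
- Every row of $C$ is adjacent to both or neither of $c,c'$. Varying $c,c'$ shows that any row $r'$ of $C$ meeting $N_J(r)$ is adjacent to all of it. Then $r'$ can play the role of $r$, so $N_J(r')=N_J(r)$. Hence $C$ is complete bipartite.

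Now the complement of the subgraph induced by $J$ and $v$ is disconnected without isolated vertices, contradicting maximality. ∎

**Proposition 8.** *A strong bigraph $B$ that contains no forbidden bigraph is basic.*

*Proof.* A single vertex is basic, so assume there are at least two. We may transpose or complement $B$ freely.

### Case 1: $B$ or its transpose contains $[12,34,12]$ or $[12,34,23]$

Assume $B$ does. Call the three rows $u,v,r$, and take all traces on $Q=1234$. A row other than $u,v$ is *proper* if its trace is neither $\emptyset$ nor $Q$. Two proper rows form a forbidden bigraph with $u,v$ if their traces are:

- disjoint, with sizes at most two ($2211^2$, $2221^2$ or $2222^2$);
- of sizes three and two, with union $Q$ ($3222^2$);
- nested, with sizes three and one ($3221^2$).

So traces of size one lie inside that of $r$, traces of size three contain it, and the two sizes cannot both occur. By complementation, assume there is no trace of size three. The proper traces then pairwise intersect. Relabel so that $r$ has trace $12$ or $23$ and every trace of size one is $\{2\}$.

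Let $x$ be a proper row with a trace of size two. A column outside $Q$ is adjacent to all or none of $u,v,x$, since otherwise we get $322\vert22111$ or $332\vert22211$. Call the column *high* or *low* accordingly. The following configurations are excluded.

| | Configuration | Rows | Columns | Result |
|---|---|---|---|---|
| 1 | $x$ has trace $\emptyset$ and meets a low $y$ | $u,v,r,x$ | $1,2,3,y$ | $2211^2$ |
| 2 | $x$ has trace $Q$ and misses a high $y$ | $u,v,r,x$ | $1,3,4,y$ | $3322^2$ |
| 3 | $x$ has trace $\{2\}$ and misses a high $y$ | $u,v,r,x$ | $1,2,3,y$ | $3321^2$ |
| 4 | a low $y$ meets $x$ of trace $\{2\}$ and misses $z$ of trace $Q$ | $u,v,x,z$ | $2,3,4,y$ | $3221^2$ |
| 5 | $x$ of trace $\{2\}$ meets low $y,y'$, and $r=23$ | $u,v,r,x$ | $2,3,y,y'$ | $3211^2$ |
| 6 | $x$ of trace $\{2\}$ meets low $y,y'$, and $r=12$ | $u,v,r,x$ | $1,2,3,y,y'$ | $E_1$ |

By lines 1–3, the high columns and the rows of trace $\emptyset$ form a closed set. So there are none. By line 4, the rows of trace other than $Q$, together with their neighbours, form a closed set. So this set is all of $B$. By lines 5 and 6, every row now has degree at most two.

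If the proper traces have a common column, it misses exactly one row, namely $u$ or $v$. Then $B$ has type II. Otherwise the distinct proper traces are the three pairs in a three-element set. Then there are no columns outside $Q$, and the fourth column of $Q$ has degree one. So the complement has type II.

### Case 2: Case 1 fails, and $B$ or its transpose contains $Y$

Take rows $p=123$, $q=14$, $r=2$. The other rows have restricted traces on $1234$.

- Trace $1$ or $2$ gives $3211^2$, and trace $12$ gives $3221\vert3311$.
- Trace $13$, $14$, $23$ or $24$ gives $3221^2$.
- Trace $123$ or $124$ gives $3321^2$.
- Trace $4$ or $34$ gives Case 1, transposed, on columns $1,2,4$. Trace $134$ does so on columns $2,3,4$.

Only the traces $\emptyset$, $3$, $234$ and $1234$ remain.

Call a column *low* or *high* if it meets none or all of $p,q,r$. A column with trace $r$ or $qr$ gives $322\vert22111$ or $332\vert22211$. So every column that is neither low nor high has the same trace as one of $1,2,3,4$. Call these classes $C_1,\dots,C_4$, and their union $C$.

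The restriction on rows holds for every choice of representatives of the four classes. So each row other than $p,q,r$ is either *small*, with no neighbour in $C\setminus C_3$, or *large*, with no non-neighbour in $C\setminus C_1$. Complementation exchanges $p$ with $r$, $C_1$ with $C_3$, $C_2$ with $C_4$, low with high, and small with large.

In the next table, $i$ and $i'$ denote members of $C_i$, and $x,x'$ are small rows.

| | Configuration | Rows | Columns | Result |
|---|---|---|---|---|
| 7 | $x$ meets a low $y$ | $p,q,r,x$ | $1,2,4,y$ | $2211^2$ |
| 8 | $x$ meets $3$ and misses a high $y$ | $p,q,r,x$ | $2,3,4,y$ | $3221^2$ |
| 9 | $x$ meets $3$, and a large $z$ misses $1$ | $p,q,r,x,z$ | $1,2,3,4$ | $E_2$ |
| 10 | $x$ meets $3$, and $C_4$ has two members | $p,q,r,x$ | $2,3,4,4'$ | $2211^2$ |
| 11 | $C_2$ and $C_4$ each have two members | $p,q,r$ | $1,2,2',4,4'$ | $332\vert22211$ |
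| 12 | $x$ and $x'$ both meet $3$ | $p,q,x,x'$ | $1,2,3,4$ | $3211^2$ |

By lines 7 and 8 and the complement of line 7, the high columns and the rows missing all of $C$ form a closed set. So there are none. By symmetry, there are no low columns and no rows meeting all of $C$.

By line 9, small and large rows do not both occur. By lines 10 and 11 we may therefore complement, if necessary, so that there are no large rows and $|C_4|=1$. Now $p$ misses exactly one column, and by line 12 all columns have degree at most two. The transpose has type II.

### Case 3: Cases 1 and 2 fail

By Lemma 7, assume that $B$ is disconnected. It has no isolated vertices because it is strong.

*Suppose a component $C$ contains a four-cycle*, with columns $1,2$. The rest of $B$ contains no $P_3$, since Case 1 fails, and no $2K_2$, because of $2211^2$. So it is a single edge, with row $x$ and column $y$.

Let $s$ be a row and $t$ a column of $C$, both off the cycle, with $i$ and $j$ neighbours on it, respectively. Up to transposition, the cycle together with $s,t,x,y$ has these forbidden margins:

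| $(i,j)$ | $(0,0)$ | $(2,0)$ | $(1,1)$ | $(2,1)$ | $(2,2)$ |
|---|---|---|---|---|---|
| $s\sim t$ | $2211^2$ | $3221\vert3311$ | $3221^2$ | $3321^2$ | |
| $s\not\sim t$ | | | $3211^2$ | $3221\vert3311$ | $3321^2$ |

Suppose some further row and some further column both meet the cycle. By the table, all such vertices form a complete bipartite graph with the cycle, and nothing else is adjacent to it. So $C$ is complete bipartite, and the complement of $B$ has type I.

Otherwise we may assume that no further column meets the cycle. If $C$ has only the columns $1,2$, the complement of $B$ has type II, with special column $y$.

So let $t$ be another column of $C$. By the table, a row of $C$ with a neighbour outside $\{1,2\}$ meets exactly one of $1,2$. It has only one neighbour outside $\{1,2\}$, because of $E_1$. Thus every row of $C$ meets $\{1,2\}$ and has degree at most two, and we may assume that some row is $1t$. A row of $C$ missing column 1 would give $[12,1t,2,y]$ or $[12,1t,2t,y]$, with margins $2211^2$ or $2221^2$. Hence column 1 misses only $x$, and $B$ has type II.

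*Suppose $B$ has no four-cycle.* The bigraphs $C_6+K_2$ and $P_6+K_2$ have margins $2221^2$ and $2211^2$. So $B$ is a forest without $P_6$. Assume that neither $B$ nor its transpose has type I. Then each side has at least two non-leaves.

If a component contains $P_5$, say with a column at its centre, this is the only non-leaf column of that component. A non-leaf column elsewhere gives $[12,23,4,4]$, with margins $2211^2$.

So every component is a star or a double star, and has at most one non-leaf on each side. Two double stars give $2P_4$, with margins $2211^2$. With exactly one double star, $B$ contains $E_3$. With none, it contains $E_4$. Each is a contradiction. ∎

Propositions 6 and 8 show that (c) implies (d).

## 6. Completing the proof

**(b) implies (c).** It suffices to show that each $N_i$ and $E_i$ has the same degrees as an extension of a realization from $\mathcal L$ or (M).

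- For $N_0$ and $N_1$, start from $22211$. Add a vertex joined to vertices of degrees $(1)$ or $(2,2)$, respectively.
- For $N_2,N_3,N_4,N_5$, start from $33222$. Add a vertex joined to vertices of degrees $(3)$, $(3)$, $(2,2)$ or $(3,3,2)$, respectively.
- For $E_1$, attach a leaf to a row of degree one in $3211^2$. For $E_2$, attach a leaf to the column of degree one in $3321^2$.
- For $E_3$ and $E_4$, add one or two disjoint edges to $2211^2$.

The four conditions are now equivalent.

**Minimality.** The obstructions on at most seven vertices are non-split. This is clear for the $N_i$. Each of the six sequences has a realization containing $2K_2$ or $C_4$, so by Lemma 1 it has no split realization. All other obstructions are split and have at least eight vertices. Hence neither kind contains the other, and we check each kind up to its symmetries.

*Non-split obstructions.* A five-vertex obstruction has four or six edges. Deleting a vertex from a realization of $221111$ leaves at most three. The vertex-deleted subgraphs of the $N_i$ with four or six edges have sequences
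$$22220,\quad 32111,\quad 32210,\quad 42222,\quad 43221,\quad 33321,$$
none of which is in $\mathcal L$.

For $5533321$, the extensions listed above show that it suffices to exclude the shorter sequences of $\mathcal L$ from every realization.

- A six-vertex subgraph has between six and ten edges, whereas $221111$ and $444433$ have four and eleven.
- A copy of $22211$ must omit both vertices of degree five. This leaves at most two edges.
- A copy of $33222$ must omit the leaf and a vertex of degree five not adjacent to the leaf. This leaves five edges.

*Split obstructions.* In a forbidden bigraph every row misses a column and every column meets a row. Hence its split graph has only one partition into a clique and a stable set, and it suffices to compare bigraphs. Those with margins in (M) all have eight vertices, so only the $E_i$ need checking.

Deleting a vertex from $E_3$ or $E_4$ leaves type I up to transposition. By Lemma 2 and the equivalence just proved, this contains nothing forbidden. Deleting a vertex from $E_1$ or $E_2$ leaves eight vertices, with either an isolated vertex or, up to transposition, one of the margins
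$$2221\vert3211,\quad 2111^2,\quad 3111^2,\quad 321\vert21111,\quad 3311^2,\quad 3321\vert3222,\quad 32111\vert332.$$
None occurs in (M). This completes the proof of the theorem. ∎

**Remark.** Theorems 4.6 and 4.10 of [2] also state that the degree conditions force indecomposability once extreme degrees are excluded. This follows because types I and II allow at most one vertex, or one row, of degree greater than two. If a non-split graph without isolated or dominating vertices has a layer, the clique of that layer contains two such vertices. If a bigraph without sources or sinks is not strong, an initial strong component contains two such rows.
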